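\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\E}{\mathbb{E}}

\begin{document}

\begin{center}
{\large\bf Sharp Thresholds for the Finite Differences of

the Logarithm of the Partition Function}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} Chen, Wang and Xie proved that for the partition function $p(n)$, fixed $r$ and large $n$, the difference $(-1)^{r-1}\Delta^r\log p(n)$ is positive and satisfies an upper bound whose case $r=2$ was conjectured by DeSalvo and Pak. In this paper, we describe the whole range of validity of both inequalities for every $r\ge2$. Positivity fails exactly at the even $n$ below a threshold $N(r)$, which is the analogue of Good's conjecture for $\log p(n)$. The upper bound fails exactly at the odd $n$ below a threshold $M(r)$. Both thresholds are asymptotic to $6\pi^{-2}r^2\log^2r$. We determine them with an error less than $2$ for every $r$, and exactly for all but $O(R^\kappa)$ values $r\le R$, for any $\kappa>0$. We also give a closed formula for $N(r)$, in terms of the Lambert $W$ function, which is exact for almost all $r$.

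\noindent{\bf Keywords:} partition function, finite difference, log-concavity, Good's conjecture, complete monotonicity, the Lambert $W$ function

\noindent{\bf AMS Classification:} 05A20, 11P82

\section{Introduction}

We write $p(n)$ for the number of ways to express $n$ as an unordered sum of positive integers, with $p(0)=1$. Put
\[
c=\pi\sqrt{2/3},\qquad \mu(x)=c\sqrt{x-\tfrac1{24}},\qquad
g(z)=\Big(1-\frac1z\Big)e^z+\Big(1+\frac1z\Big)e^{-z}.
\]
For $n\ge1$, the Hardy-Ramanujan-Rademacher formula \cite{Ra} reads
\begin{equation}\label{hrr}
p(n)=\frac{\sqrt{12}}{24n-1}\sum_{k\ge1}\frac{A_k(n)}{\sqrt k}\,g\Big(\frac{\mu(n)}k\Big),
\end{equation}
where $A_1(n)=1$, $A_2(n)=(-1)^n$, and $A_k(n)$ is a sum of $\varphi(k)$ roots of unity, $\varphi$ being Euler's function.

Let $\Delta f(n)=f(n+1)-f(n)$, and let $(a)_k$ be the rising factorial. Set
\[
D_r(n)=(-1)^{r-1}\Delta^r\log p(n),\quad
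C_r=\frac{\pi}{\sqrt6}\Big(\frac12\Big)_{r-1},\quad
B_r(x)=\log\Big(1+\frac{C_r}{(x+1)^{r-1/2}}\Big).
\]
The log-concavity theorem of Nicolas \cite{Ni} and of DeSalvo and Pak \cite{DP} gives $D_2(n)>0$ for $n\ge25$. Chen, Wang and Xie \cite{CWX} obtained the following theorem, whose last assertion was conjectured in \cite{DP}.

\begin{theo}[Chen, Wang and Xie]\label{cwx}
Given $r\ge1$, we have $0<D_r(n)<B_r(n)$ for all sufficiently large $n$. Moreover, $D_2(n)<B_2(n)$ for $n\ge44$.
\end{theo}

The starting points supplied by the proofs in \cite{CWX} grow exponentially with $r$. For $r=3$, it is known that $p(n+1)/p(n)$ is log-convex for $n\ge116$, see \cite[Section 4]{Guo}. Banerjee, Paule, Radu and Zeng \cite{BPRZ} found bounds of arbitrary order for $\log p(n)$, and Banerjee derived an asymptotic expansion of $D_r(n)$, see the account in \cite{Mu2}. Related results for overpartitions and broken diamond partitions appear in \cite{WXZ,Mu1,BBR}. In these works $r$ is fixed and $n$ is large.

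More is known about $p(n)$ itself. Good \cite{Go} conjectured that the signs of $\Delta^rp(n)$ first alternate and then remain positive. Gupta \cite{Gu} established eventual positivity. Odlyzko \cite{Od} proved the sign pattern for large $r$, with a threshold asymptotic to $6\pi^{-2}r^2\log^2r$. This threshold was studied further by Knessl and Keller \cite{KK} and by Almkvist \cite{Al}.

In this paper, we prove the analogue of Good's conjecture for $\log p(n)$, for every $r\ge2$. Throughout, we write
\[
s=2r-1,\qquad \beta=\beta_r=\frac{2\,(r-1)!}{(1/2)_{r-1}},\qquad
w=-W_{-1}\Big(-\frac{\pi\,C_r^{1/s}}{2\sqrt3\,s}\Big),
\]
where $W_{-1}$ is the lower real branch of the Lambert $W$ function. Thus $w$ is the larger root of $e^w/w=2\sqrt3\,s/(\pi C_r^{1/s})$. We shall see that $w>2$ for $r\ge2$, and Stirling's formula gives $w\sim\frac12\log r$. Let
\[
\Phi(r)=\frac6{\pi^2}\Big(s^2w^2+\frac{(\beta-1)w}{w-1}\Big)-\frac r2+\frac1{24}.
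\]

\begin{theo}\label{thmN}
For every $r\ge2$ there is an odd integer $N(r)$ such that, for all $n\ge0$,
\[
D_r(n)>0\quad\text{if and only if}\quad n\text{ is odd or }n>N(r).
\]
We have $D_r(n)<0$ for even $n<N(r)-1$. Moreover,
\begin{equation}\label{NPhi}
|N(r)-\Phi(r)|<1+\frac2w<2.
\end{equation}
In particular, $N(r)\sim6\pi^{-2}r^2\log^2r$.
\end{theo}

For example, $\Phi(2)\approx26.1$, $\Phi(3)\approx114.6$ and $\Phi(5)\approx517.2$, while $N(2)=25$, $N(3)=115$ and $N(5)=517$.

We also obtain the sharp form of the DeSalvo-Pak inequality in every order. For real $x\ge1$, with $\mu=\mu(x)$, define the elementary functions
\begin{gather*}
S(x)=\log\frac{\pi^2}{6\sqrt3}+\mu-3\log\mu+\log(\mu-1),\qquad
a(x)=\frac1{\sqrt2}\cdot\frac{\mu-2}{\mu-1}\,e^{-\mu/2},\\
H_r(x)=(-1)^{r-1}\Delta^rS(x),\qquad K_r(x)=\sum_{k=0}^r\binom rk a(x+k).
\end{gather*}
For $r\ge3$, let $\xi_r$ be the largest root of $H_r(x)=K_r(x)$, and let $\eta_r$ be the largest root of $H_r(x)+K_r(x)=B_r(x)$. These roots will be shown to exist.

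\begin{theo}\label{thmM}
For every $r\ge2$ there is an even integer $M(r)$ such that, for all $n\ge0$,
\[
D_r(n)<B_r(n)\quad\text{if and only if}\quad n\text{ is even or }n>M(r).
\]
We have $M(2)=44$ and $|M(r)-\eta_r|<1.9$ for $r\ge3$. As $r\to\infty$,
\begin{equation}\label{MN}
M(r)-N(r)\sim\frac{24}{\pi^2}\,r\log r\log\log r.
\end{equation}
\end{theo}

The condition $r\ge2$ is needed, since $D_1(n)<B_1(n)$ holds for $n=9$ and fails for $n=11$. The two theorems leave at most two candidates for each threshold. Our last result selects the right one for nearly all $r$.

\begin{theo}\label{thmE}
{\rm(i)} For all but $O(R/\log R)$ integers $r\le R$, we have $N(r)=2\lfloor\Phi(r)/2\rfloor+1$.

{\rm(ii)} Let $\kappa>0$. For all but $O_\kappa(R^\kappa)$ integers $r\le R$, $N(r)$ is the odd integer nearest to $\xi_r$ and $M(r)$ is the even integer nearest to $\eta_r$.
\end{theo}

We do not know whether (ii) has any exceptions. For any given $r$, each threshold is settled by evaluating $D_r(n)$ at one explicit $n$.

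The term $H_r$ is taken from \cite{CWX}. Balancing the first two terms of \eqref{hrr} is the idea behind the cited work on Good's conjecture. To reach every $r$ and every $n$, we prove that $S'$ is completely monotone and combine this with a recurrence in $r$. The proof of Theorem \ref{thmE}(ii) uses the determinant method of Bombieri and Pila \cite{BP}.

\section{Estimates for $(-1)^{r-1}\Delta^r\log p(n)$}

In this section, we approximate $D_r(n)$ by $H_r(n)-(-1)^nK_r(n)$, uniformly in $r$, and we estimate $H_r$ and $K_r$. Let
\[
\delta(\mu)=1.7e^{-\mu/6}+1.5e^{-\mu/4}+21e^{-3\mu/10}.
\]
This function decreases, and
\begin{equation}\label{delta}
\delta(12.8)<0.72,\quad\delta(20)<0.13,\quad\delta(25)<0.041,\quad
\delta(\mu)<2.5e^{-\mu/6}\ \ (\mu\ge26.6).
\end{equation}
Note that $\mu(25)>12.8$.

\begin{lem}\label{approx}
For $r\ge1$ and $n\ge25$,
\[
D_r(n)=H_r(n)-(-1)^n(1+\theta)K_r(n),\qquad\text{where }|\theta|\le\delta(\mu(n)).
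\]
\end{lem}

\begin{proof}
Let $\mu=\mu(n)$. Since $g(z)=\sum_{j\ge1}4jz^{2j}/(2j+1)!$, we have $0<g(\mu/k)\le(5/k)^2g(\mu/5)$ for $k\ge5$. The identity $\sum_{k\ge1}\varphi(k)k^{-5/2}=\zeta(3/2)/\zeta(5/2)=1.94737\ldots$ gives $\sum_{k\ge5}\varphi(k)k^{-5/2}<0.58$. Hence
\[
\sum_{k\ge3}\frac{|A_k(n)|}{\sqrt k}\,g(\mu/k)\le\frac2{\sqrt3}\,g(\mu/3)+g(\mu/4)+14.5\,g(\mu/5).
\]
For $k=3,4,5$ we have $(\mu+k)e^{-2\mu/k}\le k-2$, that is, $g(\mu/k)\le(1-2/\mu)e^{\mu/k}$. The decaying exponentials in the first two terms of the sum in \eqref{hrr} contribute less than $0.002$. It follows that $p(n)e^{-S(n)}=1+t$, where $t=(-1)^na(n)(1+\theta_0)$ and
\[
|\theta_0|\le\sqrt2\Big(\frac2{\sqrt3}e^{-\mu/6}+e^{-\mu/4}+14.5e^{-3\mu/10}\Big)+0.01e^{-\mu/2}<0.7.
\]
Now $|\log(1+t)-t|\le t^2\le2.1e^{-\mu/2}a(n)$ and $2.11e^{-\mu/2}<0.03e^{-\mu/6}$. Thus
\[
|\log p(n)-S(n)-(-1)^na(n)|\le\delta(\mu(n))\,a(n).
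\]
Substituting this into $D_r(n)=-\sum_k(-1)^k\binom rk\log p(n+k)$ proves the lemma.
\end{proof}

Let $h_r(x)=(-1)^{r-1}S^{(r)}(x)$.

\begin{lem}\label{cm}
We have $h_r(x)>0$ for all $r\ge1$ and $x\ge1$.
\end{lem}

\begin{proof}
The variable $Y=\mu(x)^2>1$ is an increasing affine function of $x$. Up to a constant, $S$ equals
\begin{equation}\label{Sseries}
Y^{1/2}-\log Y-\sum_{k\ge1}\frac{Y^{-k/2}}k.
\end{equation}
Hence
\[
2\frac{dS}{dY}=\int_0^\infty e^{-Yt}\omega(t)\,dt,\qquad
\omega(t)=\frac1{\sqrt{\pi t}}-2+\sum_{k\ge1}\frac{t^{k/2}}{\Gamma(k/2+1)},
\]
and it suffices to show that $\omega>0$. Put $u=\sqrt t$ and keep the terms with $k\le3$. Using $u^2\ge u-\frac14$ and $\frac43u^3\ge u-\frac13$, we get
\[
\omega(t)\ge\frac{u^{-1}+(3+\sqrt\pi)u-\frac13}{\sqrt\pi}-\frac94
\ge\frac{2\sqrt{3+\sqrt\pi}-\frac13}{\sqrt\pi}-\frac94>0.02.\qedhere
\]
\end{proof}

Let $U$ be the sum of $r$ independent variables uniform on $[-\frac12,\frac12]$, and let $V$ be the sum of $r$ independent variables uniform on $\{-\frac12,\frac12\}$. Their variances are $r/12$ and $r/4$, and
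\begin{equation}\label{avg}
H_r(x)=\E\,h_r(x+r/2+U),\qquad K_r(x)=2^r\,\E\,a(x+r/2+V).
\end{equation}
By Lemma \ref{cm}, $h_r$ is decreasing and convex. So
\begin{equation}\label{Hh}
0<h_r(x+r/2)\le H_r(x)\le h_r(x).
\end{equation}
As for $a(x)$, differentiation with $\mu'=c^2/(2\mu)$ shows that for $\mu\ge12$,
\begin{equation}\label{ader}
-(\log a)'=\frac{c^2}{4\mu}\Big(1-\frac2{(\mu-1)(\mu-2)}\Big),\qquad
0<(\log a)''<\frac{c^4}{8\mu^3}.
\end{equation}

For the rest of this section let $r\ge3$, so that $s\ge5$ and $r\le0.6s$. Since $\beta_{r+1}/\beta_r=(s+1)/s$, the ratio $\beta/s$ decreases with $r$, while $\beta^2/s$ increases, with limit $2\pi$ by Wallis' formula. Therefore
\begin{equation}\label{beta}
16/3\le\beta\le16s/15,\qquad\beta^2\le2\pi s.
\end{equation}
Differentiating \eqref{Sseries}, we find that $h_r(x)=f_r(x)q_r(\mu)$, where
\[
f_r(x)=C_r\big(x-\tfrac1{24}\big)^{-s/2}=C_r(c/\mu)^s,\qquad
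q_r(\mu)=1-\frac\beta\mu+\tau(\mu),
\]
\[
\tau(\mu)=\sum_{k\ge1}\frac{t_k}{\mu^{k+1}},\qquad t_k=\frac{(k/2+1)_{r-1}}{(1/2)_{r-1}}.
\]

\begin{lem}\label{q}
For $\mu\ge5s/2$ we have $s/\mu^2\le\tau(\mu)\le1.15s/\mu^2$. In this range, $q_r(\mu)$ and $\mu(1-q_r(\mu))$ are positive and increasing.
\end{lem}

\begin{proof}
We have $t_1=s$ and $t_2=r\beta/2$. The ratio $t_{k+1}/t_k=\prod_{j=1}^{r-1}\frac{k+1+2j}{k+2j}$ decreases with $k$, so it is at most $0.3\beta\le0.128\mu$. This gives the bounds on $\tau$, as well as $-\tau'\le3s/\mu^3<\beta/\mu^2$. Thus $q_r$ increases. Finally, $\mu(1-q_r)=\beta-\mu\tau$, where $\mu\tau$ decreases and is less than $1$.
\end{proof}

Since $C_3<1$, $C_{r+1}=sC_r/2$ and $(1+2/s)^{s/2+1}>e>5/2$, induction yields
\begin{equation}\label{Cr}
C_r\le(s/5)^{s/2}.
\end{equation}
Hence $e^w/w\ge2\sqrt{15s}/\pi$, which implies that
\begin{equation}\label{w}
w>2.7\quad(r\ge3),\qquad w>2.9\quad(r\ge4).
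\end{equation}
For $r=2$ one has $w=2.07\ldots$. Put
\[
\nu_0=2sw,\qquad\psi(\mu)=\frac{\mu-\nu_0}2-s\log\frac\mu{\nu_0}.
\]
Then $\nu_0>5.4s\ge27$, and the definition of $w$ amounts to
\begin{equation}\label{fpsi}
f_r(x)=2^{s/2}e^{-\mu/2}e^{\psi(\mu)}=2^ra(x)\,\frac{\mu-1}{\mu-2}\,e^{\psi(\mu)}.
\end{equation}
By \eqref{avg} and \eqref{ader}, $K_r(x)\ge2^ra(x+r/2)\ge2^ra(x)e^{-c^2r/(8\mu)}$. As $c^2r/8<s/2$, we obtain for $\mu\ge12$,
\begin{equation}\label{fK}
\log\frac{f_r(x)}{K_r(x)}\le\psi(\mu)+\frac1{\mu-2}+\frac s{2\mu}.
\end{equation}

\section{The alternation of $(-1)^{r-1}\Delta^r\log p(n)$}

Let $I_r$ be the half-line on which $\mu(x)\ge5s$. In this section, we deal with all integers to the left of $I_r$.

\begin{theo}\label{small}
Let $r\ge3$, $n\ge0$ and $n\notin I_r$. Then
\begin{equation}\label{alt}
D_r(n)<0\ \text{ if $n$ is even},\qquad D_r(n)>B_r(n)\ \text{ if $n$ is odd}.
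\end{equation}
\end{theo}

To prove this, set $E_r(n)=(-1)^{n+1}D_r(n)$, so that
\begin{equation}\label{pascal}
E_{r+1}(n)=E_r(n)+E_r(n+1).
\end{equation}
We need two facts that can be read off from $p(0),\dots,p(45)$. First, the integer parts of $10^4E_2(n)$ for $n=0,1,\dots,24$ are
\begin{equation}\label{table}
\begin{gathered}
6931,\ 2876,\ 1053,\ 1743,\ 1155,\ 1418,\ 728,\ 728,\ 263,\ 487,\ 307,\ 471,\\
188,\ 249,\ 67,\ 206,\ 81,\ 183,\ 53,\ 129,\ 15,\ 100,\ 19,\ 94,\ 7.
\end{gathered}
\end{equation}
Second, for $n\le43$ the number $(n+1)^{3/2}(e^{D_2(n)}-1)$ exceeds $0.65$ if $n$ is odd, and is below $0.33$ if $n$ is even. Since $C_2=0.641\ldots$, we have
\begin{equation}\label{r2}
D_2(n)>B_2(n)\ \text{ for odd }n\le43,\qquad D_2(n)<B_2(n)\ \text{ for even }n\le42.
\end{equation}

\begin{lem}\label{expo}
Let $r\ge2$. If $n$ is odd or $n\le24$, then $E_r(n)\ge0.18\,(3/4)^n(7/4)^{r-2}$.
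\end{lem}

\begin{proof}
We have $a(25)>10^{-3}$, and \eqref{ader} gives $a(m+1)\ge\frac34a(m)$ for $m\ge25$. For odd $n\ge25$, Lemma \ref{approx} and \eqref{Hh} therefore yield
\[
E_r(n)\ge0.28K_r(n)\ge0.28\cdot10^{-3}(3/4)^{n-25}(7/4)^r.
\]
This suffices because $(4/3)^{25}>10^3$. For $n\le24$ we use induction on $r$. The case $r=2$ follows from \eqref{table}. The claimed lower bound satisfies the recurrence \eqref{pascal}, and it has just been proved at $n=25$ for every $r$. This gives the induction step.
\end{proof}

\begin{lem}\label{middle}
The relations \eqref{alt} hold if $r\ge3$, $n\ge25$ and $5s/2\le\mu(n)\le5s$.
\end{lem}

\begin{proof}
The function $\psi$ increases for $\mu\ge2s$, and $\psi(2sv)=s(v-\log v-w+\log w)$. By \eqref{w}, $\psi(4s)<-1.99$ and $\psi(5s)<-0.61$. With $\mu=\mu(n)$, it follows from \eqref{delta} and \eqref{fK} that
\[
\log\frac{f_r(n)}{(1-\delta(\mu))K_r(n)}\le
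\begin{cases}
-1.99+0.1+0.2+1.28,&\mu\le4s,\\
-0.61+0.06+0.13+0.14,&\mu\ge4s.
\end{cases}
\]
Both bounds are negative. Since $0<H_r(n)<f_r(n)$ and $B_r(n)<f_r(n)$, Lemma \ref{approx} gives \eqref{alt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
If $n\le24$, put $k=2$. If $n\ge25$, let $k$ be the largest integer in $[3,r]$ with $5(2k-1)/2\le\mu(n)$. When $k=r$, Lemma \ref{middle} applies directly. When $3\le k<r$, we have $\mu(n+1)<5(2k+1)/2+1<5(2k-1)$, so Lemma \ref{middle} applies in order $k$ to both $n$ and $n+1$. Using \eqref{table} and \eqref{r2} when $k=2$, we may thus assume that $k<r$ and $E_k(n)>0$, and that for odd $n$,
\[
E_k(n)>B_k(n),\qquad E_k(n+1)>0.
\]

By \eqref{pascal} and Lemma \ref{expo}, $E_j(m)$ increases with $j\ge2$ whenever $m$ is even. This settles the case of even $n$.

Let $n$ be odd. Then $E_j(n+1)>0$ for $j\ge k$, so $E_r(n)\ge E_k(n)>B_k(n)$. Write $B_j(n)=\log(1+b_j)$, where $b_{j+1}/b_j=(j-\frac12)/(n+1)$. If $r\le n+2$, then $B_r(n)\le B_k(n)$ and we are done.

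Suppose that $r=n+3+j$ with $j\ge0$. Lemma \ref{expo} gives $E_r(n)>0.4(7/4)^j$. Since $b_{n+2}\le b_2<1/4$, we have
\[
B_r(n)\le\log\Big(1+\frac14\prod_{i=0}^j\frac{2i+5}4\Big).
\]
For $j=0,1,2,3$ the right hand side is less than $0.28$, $0.44$, $0.81$, $1.48$, and hence less than $0.4(7/4)^j$. On passing from $j\ge3$ to $j+1$, it grows by at most $\log\frac{2j+7}4<0.3(7/4)^j$. So $B_r(n)<0.4(7/4)^j<E_r(n)$ for all $j$.
\end{proof}

\section{The range of positivity of $(-1)^{r-1}\Delta^r\log p(n)$}

In this section, we locate $\xi_r$ and prove Theorem \ref{thmN}. Let $r\ge3$ and $x\in I_r$. We often use $\mu=\mu(x)$ as the variable, with $dx/d\mu=2\mu/c^2$.

On $I_r$ we have $\mu/\mu(x+r)\ge1-c^2r/(2\mu^2)\ge1-0.4/\mu$ and $2/((\mu-1)(\mu-2))\le0.1/\mu$. Applying \eqref{ader} to each term of $K_r$, we get
\begin{equation}\label{Kder}
\frac12-\frac1{4\mu}\le-\frac{d\log K_r}{d\mu}\le\frac12.
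\end{equation}
Since $q_r$ increases, $0>h_r'(t)/h_r(t)\ge-c^2s/(2\mu^2)$ for $t\ge x$. By \eqref{avg}, this implies that $0>d\log H_r/d\mu\ge-s/\mu$. Consequently, $P=\log(H_r/K_r)$ satisfies
\begin{equation}\label{Pder}
\frac12\ge\frac{dP}{d\mu}\ge\frac12-\frac{s+1/4}\mu\ge0.29.
\end{equation}

\begin{lem}\label{xi}
The function $P$ has a unique zero $\xi_r$ in $I_r$. It satisfies $|\xi_r-\Phi(r)|<1/(w-1)$ and $\mu(\xi_r)\ge\nu_0-0.19$.
\end{lem}

\begin{proof}
Let $x_0=\Phi(r)$, $y=x_0+r/2$, $\nu=\mu(y)$ and $\mu_0=\mu(x_0)$. By the definition of $\Phi$,
\begin{equation}\label{nu}
\nu^2=\nu_0^2+\frac{4(\beta-1)w}{w-1}>\nu_0^2+c^2.
\end{equation}
As $r\le\nu_0/9$, we have $(t^2-c^2r/2)^{1/2}\ge t-0.19$ for $t\ge\nu_0$. Hence $\mu_0\ge\nu-0.19$, and
\begin{equation}\label{near}
\nu_0-0.19\le\mu(x)\le\nu\qquad\text{for }|x-x_0|\le1.
\end{equation}
In particular, these $x$ lie in $I_r$. By \eqref{fpsi}, $P(x_0)=T_1+T_2+T_3+T_4-T_5$, where
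\begin{gather*}
T_1=\psi(\nu)-\frac{\beta-1}\nu,\qquad T_2=\log q_r(\nu)+\frac\beta\nu,\qquad
T_3=\log\frac{\nu-1}{\nu-2}-\frac1\nu,\\
T_4=\log\frac{H_r(x_0)}{h_r(y)},\qquad T_5=\log\frac{K_r(x_0)}{2^ra(y)}.
\end{gather*}
We estimate these terms in units of $\sigma=s/\nu^2$.

Put $\lambda=\nu-\nu_0$. By \eqref{nu} and the bounds $\lambda/\nu\le\log(\nu/\nu_0)\le\lambda/\nu_0$,
\[
\frac{\beta-1}\nu=\frac\lambda2\Big(1-\frac1w\Big)\Big(1-\frac\lambda{2\nu}\Big),\qquad
0\le\psi(\nu)-\frac\lambda2\Big(1-\frac1w\Big)\le\frac{\lambda^2}{2w\nu}.
\]
Also $\lambda\le3.18\beta/\nu_0$, so \eqref{beta} gives $\lambda\le0.63$ and $\lambda^2\le64s/\nu_0^2$. Thus
\[
0\le T_1\le\frac{\lambda^2}{4\nu}\Big(1+\frac1w\Big)\le0.9\sigma.
\]

Next, $u=1-q_r(\nu)$ satisfies $0<u<\beta/\nu<0.2$, so that $-u-0.58u^2\le\log(1-u)\le-u$. Lemma \ref{q} and \eqref{beta} yield
\[
-2.65\sigma\le(1-1.16\pi)\sigma\le T_2\le1.15\sigma.
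\]
For the third term, we have $0\le T_3\le2/(\nu(\nu-2))\le0.44\sigma$.

By convexity, $T_4$ and $T_5$ are nonnegative. We have $(\nu/\mu_0)^2\le1.015$, $f_r(x_0)\le1.04f_r(y)\le1.3h_r(y)$ and $a(x_0)\le1.1a(y)$. Since $\mu_0\ge5(s+4)/2$, Lemma \ref{q} gives $h_r''=h_{r+2}\le f_{r+2}(x_0)$ on $[x_0,x_0+r]$. Applying Taylor's formula in \eqref{avg}, and using \eqref{ader}, we obtain
\[
T_4\le\frac r{24}\cdot\frac{s(s+2)c^4}{4\mu_0^4}\cdot1.3\le0.03\sigma,\qquad
T_5\le\frac r8\cdot\frac{c^4}{16\mu_0^2}\Big(1+\frac2{\mu_0}\Big)\cdot1.1\le0.25\sigma.
\]

Altogether, $|P(x_0)|\le2.9\sigma$. On the other hand, \eqref{Pder} and \eqref{near} show that for $|x-x_0|\le1$,
\[
\frac{dP}{dx}\ge\frac{c^2}{4\nu^2}\big(2s(w-1)-0.69\big)\ge3.1(w-1)\sigma.
\]
So $P$ vanishes at a distance less than $1/(w-1)$ from $x_0$. The zero is unique by \eqref{Pder}, and the last assertion follows from \eqref{near}.
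\end{proof}

Define
\[
\varepsilon_r=3\nu_0e^{-\nu_0/6}=6sw\,e^{-sw/3}.
\]
Since $\nu_0>27$, we have $\varepsilon_r<0.9$. Moreover, $\varepsilon_r$ tends to zero faster than any power of $1/r$.

\begin{lem}\label{signN}
If $n\ge0$ is even and $|n-\xi_r|\ge\varepsilon_r$, then $(n-\xi_r)D_r(n)>0$.
\end{lem}

\begin{proof}
By Theorem \ref{small}, we may assume that $n\in I_r$. Suppose that $(n-\xi_r)D_r(n)\le0$, and write $\mu=\mu(n)$ and $\delta=\delta(\mu)<0.041$. As $P(n)$ has the sign of $n-\xi_r$, Lemma \ref{approx} forces
\[
|P(n)|\le-\log(1-\delta)\le1.03\delta.
\]
By \eqref{Pder}, $|\mu-\mu(\xi_r)|\le3.56\delta<0.15$. Thus $\mu>\nu_0-0.34>26.6$, and \eqref{delta} gives
\[
|n-\xi_r|=\frac{|\mu^2-\mu(\xi_r)^2|}{c^2}\le\frac{2\mu+0.15}{c^2}\cdot3.56\cdot2.5e^{-\mu/6}
\le2.72\,\mu e^{-\mu/6}<\varepsilon_r,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmN}]
For odd $n$, we have $D_r(n)>0$ by Lemma \ref{expo}. For $r=2$, the log-concavity theorem and \eqref{table} give $N(2)=25$, and \eqref{NPhi} holds since $\Phi(2)\approx26.1$.

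Let $r\ge3$, and let $N(r)-1$ be the largest even $n$ with $D_r(n)\le0$. By Lemma \ref{signN}, this number exists, and
\begin{equation}\label{Nxi}
|N(r)-\xi_r|<1+\varepsilon_r.
\end{equation}
Every even $n\le N(r)-3$ satisfies $n<\xi_r+\varepsilon_r-2<\xi_r-\varepsilon_r$, and hence $D_r(n)<0$. This proves the sign pattern.

For $r\ge4$, we have $s\ge7$ and $w>2.9$, so $w\varepsilon_r\le42w^2e^{-7w/3}<0.41<(w-2)/(w-1)$. Thus $\varepsilon_r+1/(w-1)<2/w$, and \eqref{NPhi} follows from \eqref{Nxi} and Lemma \ref{xi}.

For $r=3$, the values of $p(114),\dots,p(119)$ are
\begin{gather*}
952050665,\quad1064144451,\quad1188908248,\\
1327710076,\quad1482074143,\quad1653668665.
\end{gather*}
They give $D_3(114)\approx-1.7\cdot10^{-7}$ and $D_3(116)\approx2.7\cdot10^{-7}$. Hence $N(3)=115$, while $\Phi(3)\approx114.6$.
\end{proof}

\section{The range of the upper bound for $(-1)^{r-1}\Delta^r\log p(n)$}

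In this section, we prove Theorem \ref{thmM} by comparing $K_r$ with $G_r=B_r-H_r$.

\begin{lem}\label{G}
Let $r\ge3$. On $I_r$, the function $(x+1)^{s/2+1}G_r(x)$ increases, and
\begin{equation}\label{Gb}
\frac1\mu\le\frac{G_r(x)}{f_r(x)}\le\frac\beta\mu+\frac{1.65\,rs}{\mu^2}.
\end{equation}
\end{lem}

\begin{proof}
Put $z=x+1$, $b=C_rz^{-s/2}$ and $f=f_r(x)$. By \eqref{Cr},
\begin{equation}\label{bsmall}
b<f\le\Big(\frac{c^2s}{5\mu^2}\Big)^{s/2}\le\frac{1.32s}{\mu^2}<0.011.
\end{equation}
Bernoulli's inequality gives $b\ge f(1-3.43s/\mu^2)$, and so
\begin{equation}\label{Bb}
f>B_r(x)\ge b-b^2/2\ge f(1-4.1s/\mu^2).
\end{equation}
By \eqref{Hh} and Lemma \ref{q},
\[
f\Big(1-\frac{c^2rs}{4\mu^2}\Big)\Big(1-\frac\beta\mu\Big)\le H_r(x)\le f\Big(1-\frac\beta\mu+\frac{1.15s}{\mu^2}\Big).
\]
Since $\beta-5.25s/\mu>1$, we arrive at \eqref{Gb}.

To prove the monotonicity, let $X=r/2+U-25/24$ and $\tilde\mu=\mu(x+r/2+U)=c\sqrt{z+X}$. By \eqref{avg},
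\begin{align*}
z^{s/2+1}G_r(x)={}&C_r\,\E\Big[z\Big(1-\Big(1+\frac Xz\Big)^{-s/2}\Big)\Big]
+\frac{C_r}c\,\E\Big[\frac{z^{r+1/2}}{(z+X)^r}\,\tilde\mu\big(1-q_r(\tilde\mu)\big)\Big]\\
&-z^{s/2+1}\big(b-\log(1+b)\big).
\end{align*}
For fixed $X$, the function $t\mapsto1-(1+Xt)^{-s/2}$ is concave and vanishes at $0$. Its quotient by $t$ is therefore nonincreasing, so the first term is nondecreasing in $z$. The second term increases by Lemma \ref{q}, because $X\ge-25/24$ and $z>3s^2>25(2r+1)/24$. Finally, since $b-\log(1+b)\le b^2/2$, the logarithmic derivative of $z^{s/2+1}(b-\log(1+b))$ is at most $\big(s/2+1-s/(1+b)\big)/z<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmM}]
The case $r=2$ follows from Theorem \ref{cwx} and \eqref{r2}. Let $r\ge3$. For even $n\notin I_r$, Theorem \ref{small} gives $D_r(n)<0$. For even $n\in I_r$, Lemmas \ref{approx} and \ref{G} give $D_r(n)<H_r(n)<B_r(n)$.

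It remains to consider odd $n$. Let $Q=\log(G_r/K_r)$. By Lemma \ref{G} and \eqref{Kder}, on $I_r$ we have
\begin{equation}\label{Qder}
\frac{dQ}{d\mu}\ge\frac12-\frac1{4\mu}-\frac{s+2}\mu\ge0.21.
\end{equation}
At $\mu=\nu_0+2.5$, relations \eqref{Gb} and \eqref{fK} yield
\[
Q\le\log0.24+1.25+0.037+0.093<0.
\]
Hence $Q$ has a unique zero $\eta_r$ in $I_r$, and $\mu(\eta_r)>\nu_0+2.5$.

We claim that for odd $n$ with $|n-\eta_r|\ge\varepsilon_r$,
\begin{equation}\label{signM}
(n-\eta_r)\big(B_r(n)-D_r(n)\big)>0.
\end{equation}
For $n\notin I_r$, this is Theorem \ref{small}. For $n\in I_r$, Lemma \ref{approx} gives $B_r(n)-D_r(n)=G_r(n)-(1+\theta)K_r(n)$. If \eqref{signM} fails, then $|Q(n)|\le1.03\delta(\mu)$ with $\mu=\mu(n)$, as in Lemma \ref{signN}. By \eqref{Qder}, $|\mu-\mu(\eta_r)|\le4.91\delta(\mu)<0.21$. Thus $\mu>\nu_0+2.29$, and
\[
|n-\eta_r|\le\frac{2\mu+0.21}{c^2}\cdot4.91\cdot2.5e^{-\mu/6}\le3.75\,\mu e^{-\mu/6}\le2.8\,\nu_0e^{-\nu_0/6}<\varepsilon_r.
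\]
This contradiction proves the claim. Let $M(r)-1$ be the largest odd $n$ with $D_r(n)\ge B_r(n)$. Then
\begin{equation}\label{Meta}
|M(r)-\eta_r|<1+\varepsilon_r<1.9,
\end{equation}
and \eqref{signM} shows that $D_r(n)>B_r(n)$ for all odd $n\le M(r)-3$.

We now turn to \eqref{MN}. By \eqref{Gb}, $Q(\xi_r)=\log(G_r(\xi_r)/H_r(\xi_r))\ge-\log\mu(\xi_r)$. So \eqref{Qder} gives $\mu(\eta_r)=\nu_0+O(\log r)$. At $x=\eta_r$ we therefore have $rs/\mu^2\asymp w^{-2}$. By \eqref{Gb} and \eqref{Bb}, $G_r=O(f_r/w^2)$ and $H_r\sim f_r$ at this point. In the other direction, \eqref{avg} and the convexity of $f_r$ give
\[
H_r(x)\le\frac{f_r(x)+f_r(x+r)}2=\frac{f_r(x)}2\Big(1+\Big(1+\frac{c^2r}{\mu^2}\Big)^{-s/2}\Big).
\]
Together with \eqref{Bb}, this shows that $G_r\gg f_r/w^2$ at $\eta_r$. Hence
\[
P(\eta_r)=\log\frac{H_r(\eta_r)}{G_r(\eta_r)}=2\log w+O(1).
\]
Since $P(\xi_r)=0$, it follows from \eqref{Pder} that $\mu(\eta_r)-\mu(\xi_r)\sim4\log w$. Thus $\eta_r-\xi_r\sim8\nu_0c^{-2}\log w$. This gives \eqref{MN}, because $\nu_0\sim2r\log r$.
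\end{proof}

\section{Proof of Theorem \ref{thmE}}

In this section, we show that $\Phi(r)$, $\xi_r$ and $\eta_r$ are rarely close to integers. It suffices to count the exceptional $r$ in $[R,5R/4]$ for large $R$, and then to sum over a geometric progression.

Let $\Omega$ be the complex disc $|z-R|<R/2$. We extend our parameters from integers $r$ to $z\in\Omega$ by
\[
s=2z-1,\qquad C_z=\sqrt{\pi/6}\;\Gamma(z-\tfrac12),\qquad\beta=2\sqrt\pi\,\Gamma(z)/\Gamma(z-\tfrac12).
\]
Let $w(z)$ and $v(z)$ be the solutions of
\[
w-\log w=\log\frac{2\sqrt3\,s}\pi-\frac{\log C_z}s,\qquad
v-\log v=\frac12\log\frac{48ez}{\pi^2}
\]
in the disc with center $\frac12\log R$ and radius $\frac14\log R$. By the contraction principle they exist, are holomorphic, and are real for real $z$. Stirling's formula gives $w=v+O(R^{-1}\log R)$. Put $F_0(z)=24\pi^{-2}z^2v^2$. Then
\begin{equation}\label{F0}
v\sim\tfrac12\log R,\qquad zv'=\frac v{2(v-1)},\qquad \Phi(z)=F_0(z)\big(1+O(1/R)\big).
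\end{equation}

\begin{proof}[Proof of Theorem \ref{thmE}{\rm(i)}]
With $\vartheta=z\,d/dz$, we have
\[
F_0'''=\frac{24}{\pi^2z}\,\vartheta(\vartheta+1)(\vartheta+2)v^2=\frac{48v+O(1)}{\pi^2z}.
\]
By \eqref{F0} and Cauchy's estimate, $\Phi'''\asymp R^{-1}\log R$ on $[R,5R/4]$. Van der Corput's third derivative test \cite[Theorem 5.11]{Ti} states that if $f'''\asymp\lambda$ on this interval, then $\sum_re^{2\pi if(r)}\ll R\lambda^{1/6}+R^{1/2}\lambda^{-1/6}$. Hence $\Sigma_k=\sum_re^{\pi ik\Phi(r)}\ll R^{6/7}$ for $1\le k\le\log R$.

By the Erd\H os-Tur\'an inequality \cite[Chapter 2, Theorem 2.5]{KN}, the number of $r$ for which $\Phi(r)/2$ lies modulo $1$ in a given arc of length $\alpha$ is
\[
O\Big(\alpha R+\frac R{\log R}+\sum_{k\le\log R}\frac{|\Sigma_k|}k\Big).
\]
So $\Phi(r)$ is within $2/w$ of an even integer for only $O(R/\log R)$ values of $r$. For the other $r$, the only odd integer allowed by \eqref{NPhi} is $2\lfloor\Phi(r)/2\rfloor+1$.
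\end{proof}

For part (ii), we first interpolate $\xi_r$ and $\eta_r$ to high accuracy.

\begin{lem}\label{interp}
Fix $A>0$. For large $R$, there are holomorphic functions $F_1,F_2$ on $\Omega$, real on the real axis and of the form $F_0(1+O(1/R))$, such that for all integers $r\in\Omega$,
\[
\xi_r=F_1(r)+O(R^{-A}),\qquad\eta_r=F_2(r)+O(R^{-A}).
\]
\end{lem}

\begin{proof}
Fix an integer $J\ge A+3$. Put $y=x+r/2$ and use $\nu=\mu(y)$ as the variable. Let $\mathcal U$ be the set of $(z,\nu)\in\Omega\times\mathbb C$ with $|\nu-\nu_0(z)|<2\log R$, where $\nu_0=2sw$. On this set $|\nu|\asymp R\log R$.

The odd moments of $U$ and $V$ vanish, and their $2j$th moments are polynomials of degree $j$ in $r$. Moreover, $\rho_j(\mu)=\sqrt2e^{\mu/2}a^{(2j)}(x)$ is a rational function of $\mu$ of size $O(\mu^{-2j})$. At real points $(r,\nu)\in\mathcal U$ with $r$ an integer, we have $f_r(x)\ll f_r(y)$ and $a(x)\ll a(y)$. So Taylor's formula in \eqref{avg}, together with \eqref{bsmall}, gives
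\begin{align*}
\frac{H_r(x)}{f_r(y)}&=\sum_{j<J}\frac{\E U^{2j}}{(2j)!}\Big(\frac s2\Big)_{2j}\Big(\frac c\nu\Big)^{4j}q_{r+2j}(\nu)+O(R^{-J}),\\
\frac{K_r(x)}{2^{s/2}e^{-\nu/2}}&=\sum_{j<J}\frac{\E V^{2j}}{(2j)!}\,\rho_j(\nu)+O(R^{-J}),\\
\frac{B_r(x)}{f_r(y)}&=\Big(1-\frac{c^2(r/2-25/24)}{\nu^2}\Big)^{-s/2}+O(R^{-J}).
\end{align*}
The coefficients
\[
t_k=\frac{\sqrt\pi\,\Gamma(r+k/2)}{\Gamma(k/2+1)\,\Gamma(r-1/2)}
\]
are holomorphic in $r$ and of size $O_k(R^{(k+1)/2})$. By the ratio bound in the proof of Lemma \ref{q}, we may truncate each series $q_{r+2j}$ at $k=2J$, at the cost of $O(R^{-J})$.

The three main terms now extend holomorphically to $\mathcal U$. The first two are $1+O(R^{-1/2})$, and the third is $1+(1+o(1))\pi^2/(48w^2)$. In view of \eqref{fpsi}, each of $P(x)$ and $Q(x)$ therefore has the form
\[
\psi(\nu)+\mathcal E(r,\nu)+O(R^{1-J}),
\]
where $\mathcal E$ is holomorphic on $\mathcal U$, real at real points, and $O(\log\log R)$.

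On $\mathcal U$ we have $\psi(\nu)=(\frac12+o(1))(\nu-\nu_0)$. By Rouch\'e's theorem, $\psi+\mathcal E$ has exactly one zero $\nu^*(z)$ with $|\nu^*-\nu_0(z)|<\log R$. This zero is holomorphic in $z$, and real for real $z$. Set
\[
F(z)=\frac{\nu^*(z)^2}{c^2}-\frac z2+\frac1{24}=F_0(z)\big(1+O(1/R)\big).
\]
At $x=F(r)$, the function $P$, or $Q$ respectively, is $O(R^{1-J})$. By \eqref{Pder} and \eqref{Qder}, $F(r)$ is within $O(R^{3-J})$ of $\xi_r$, or $\eta_r$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}{\rm(ii)}]
We may assume that $\kappa<1$. Choose $k$ so large that $m=k^2$ satisfies $\kappa\binom m2>3km+2$. Apply Lemma \ref{interp} with $A=m^2+3km+1$.

By \eqref{Nxi} and \eqref{Meta}, an integer $r$ can be exceptional only if $\xi_r$ or $\eta_r$ is within $\varepsilon_r$ of an integer. In that case $F(r)$ is within $O(R^{-A})$ of an integer, for $F=F_1$ or $F=F_2$. Fix one such $F$. It suffices to show that a subinterval of $[R,5R/4]$ of length $R^{1-\kappa}$ cannot contain $m$ integers $r_1<\dots<r_m$ with this property.

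Suppose that it does. Let $\phi_1,\dots,\phi_m$ be the functions $z^iF(z)^j$ with $0\le i,j<k$, and let $\phi_1^0,\dots,\phi_m^0$ be the corresponding functions $z^iF_0(z)^j$. On $[R,5R/4]$ they all lie between $1$ and $R^{3k}$. Put $\mathcal D=\det(\phi_l(r_t))_{l,t}$. Replacing each $F(r_t)$ by the nearest integer, we see that $\mathcal D$ is within
\begin{equation}\label{int}
O(R^{3km-A})=O(R^{-m^2-1})
\end{equation}
of an integer.

On the other hand, $\mathcal D$ equals $\Pi=\prod_{t<t'}(r_{t'}-r_t)$ times the determinant of the divided differences
\begin{align*}
\phi_l[r_1,\dots,r_t]&=\frac1{2\pi i}\oint_{|z-r_1|=R/5}\frac{\phi_l(z)\,dz}{(z-r_1)\cdots(z-r_t)}\\
&=\frac{(\phi_l^0)^{(t-1)}(r_1)}{(t-1)!}+O\big(\phi_l^0(r_1)R^{1-t-\kappa}\big).
\end{align*}
By \eqref{F0}, each $z^{t-1}(\phi_l^0)^{(t-1)}/((t-1)!\,\phi_l^0)$ is a rational function of $v$, independent of $R$ and bounded as $v\to\infty$. Let $\rho(v)$ be the determinant of these rational functions.

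The $\phi_l^0$ are constant multiples of $z^{i+2j}v^{2j}$. They are analytic for large real $z$ and have distinct orders of growth, so they are linearly independent. Hence their Wronskian does not vanish identically, and $\rho$ is a nonzero rational function. In particular, $|\rho(v(r_1))|$ lies between two fixed powers of $\log R$. We have
\[
\mathcal D=\Pi\cdot r_1^{-\binom m2}\Big(\rho(v(r_1))+O(R^{-\kappa})\Big)\prod_{l=1}^m\phi_l^0(r_1),
\qquad1\le\Pi\le R^{(1-\kappa)\binom m2}.
\]
For large $R$, it follows that
\[
R^{-m^2}\le|\mathcal D|\le R^{3km+1-\kappa\binom m2}<\frac12.
\]
This contradicts \eqref{int}, and the theorem is proved.
\end{proof}

\end{document}
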